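\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\gp}[1]{\langle#1\rangle}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\ol}{\overline}

\title{Lifting isotypies to $p$-permutation equivalences}
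\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We parametrize the $p$-permutation equivalences between two blocks by families of unitary maps between spaces of $p$-regular class functions on cosets. This sharpens McHugh's correspondence with strong isotypies: the coherence conditions hold automatically, and integrality need only be tested on quotient groups. We deduce that every isotypy between a block with abelian defect group and cyclic inertial quotient and its Brauer correspondent lifts to a $p$-permutation equivalence. If in addition the order of the inertial quotient has at most two prime divisors, Alperin's weight conjecture implies that such an equivalence exists. We also construct self-isotypies that do not lift.
\end{abstract}

\section{Introduction}

Let $p$ be a prime and let $A$ and $B$ be $p$-blocks of finite groups $G$ and $H$. A splendid Rickard equivalence between $A$ and $B$ \cite{Ri} gives a $p$-permutation equivalence \cite{BX,BP}, and this in turn gives an isotypy \cite{Bro}. Brou\'e's conjecture predicts all three when $A$ has abelian defect groups and $B$ is its Brauer correspondent. McHugh proved that $p$-permutation equivalences are in bijection with \emph{strong isotypies} \cite[Theorem 8.8]{M1}. These are families of virtual characters of normalizers of Brauer pairs, subject to coherence and orthogonality conditions, and they restrict to isotypies. In \cite{M2} he used K\"ulshammer--Puig classes to find isotypies that do not lift, and raised the problem of deciding when an isotypy does lift.

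Our first aim is to sharpen McHugh's bijection. Theorem \ref{thm:param} shows, for arbitrary blocks, that a strong isotypy is the same thing as an \emph{integral local system}. This is an equivariant family of unitary maps between spaces of $p$-regular class functions on cosets of centralizers. No coherence condition is imposed on it, and the only requirement is that certain deflated class functions be virtual characters. This gives a necessary and sufficient condition for an isotypy to lift (Corollary \ref{cor:criterion}).

We then remove the word ``strong'' in the setting of Brou\'e's conjecture. Call a finite group \emph{admissible} if its Sylow subgroups are cyclic and its non-abelian subgroups are directly indecomposable. Cyclic groups are admissible. So is every group with cyclic Sylow subgroups whose order has at most two prime divisors. Theorem \ref{thm:lift} says that if $A$ has an abelian defect group $D$ and an admissible inertial quotient $W$, then \emph{every} isotypy between $A$ and its Brauer correspondent lifts. It applies, for example, to the isotypies of Puig and Usami for $W\cong C_4$ and $W\cong S_3$ \cite{PU2,Us}.

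The same method constructs equivalences. Suppose that $W$ is cyclic, and that $|W|$ has at most two prime divisors or $D$ has rank at most $2$. Theorem \ref{thm:exist} says that $A$ is $p$-permutation equivalent to its Brauer correspondent if and only if Alperin's weight conjecture holds for the centralizers and normalizers of its Brauer pairs. A proof of the blockwise weight conjecture appears in the recent preprint \cite{OA}. Granting it, we obtain the $p$-permutation form of Brou\'e's conjecture for all these blocks (Corollary \ref{cor:broue}); nothing else here depends on \cite{OA}. Related results were known for $D\cong C_2^3$ \cite{KKL}, for $W$ acting freely \cite[Corollary 1.4]{BY2}, and for $p=2$ with $|W|$ prime \cite{ZZ}.

Section \ref{sec:no} shows that hypotheses on both $D$ and $W$ are needed. For odd $p$, every block with non-abelian defect groups has a self-isotypy that does not lift. If $W$ contains $C_n\times C_n$ with $n\geq3$, then so does $\OO[D\rtimes W]$ for a suitable abelian $D$, although its K\"ulshammer--Puig class is trivial. This settles the lifting problem for inertial quotients of odd order that are nilpotent or involve at most two primes: lifting is always possible exactly when the Sylow subgroups are cyclic (Corollary \ref{cor:class}). We do not decide lifting for non-admissible groups with cyclic Sylow subgroups, nor for the remaining groups of even order. We also do not prove existence for all cyclic $W$.

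The idea of building isometries by downward induction from maps on $p$-regular class functions, and the name ``local system'', are due to Usami and Puig \cite{PU1}; their systems involve centralizers only. The indexing by pairs consisting of a $p$-subgroup and a $p'$-automorphism resembles that of Bouc and Y{\i}lmaz \cite{BY1}. Lemma \ref{lem:integral} adapts an induction of Boltje and Carman \cite{BC}.

Throughout, $(\K,\OO,F)$ is a large enough $p$-modular system with $F$ algebraically closed. We identify the roots of unity in $\K$ with complex ones and work with complex-valued class functions, extended linearly to group algebras. \emph{Unitary} means bijective and isometric. We write $g_p$ and $g_{p'}$ for the $p$-part and $p'$-part of $g$. Isotypies are indexed by all subgroups of a defect group, as in \cite[Definition 9.1]{M1}. Other notation follows \cite{M1}.

\section{Class functions on cosets}

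\begin{hypotheses}\label{hyp}
The blocks $A$ of $\OO G$ and $B$ of $\OO H$ have a common defect group $D$, and maximal Brauer pairs $(D,e_D)$ and $(D,f_D)$ defining the same fusion system $\FF$. For $Q\leq D$ write $(Q,e_Q)\leq(D,e_D)$ and $(Q,f_Q)\leq(D,f_D)$, and put $Y_Q=N_{G\times H}(\Delta Q,e_Q\otimes f_Q^*)$.
\end{hypotheses}

This is \cite[Hypotheses 8.1]{M1} with the two defect groups identified. All isotypies are taken relative to these data. All $p$-permutation equivalences are required to have $(\Delta D,e_D\otimes f_D^*)$ as a maximal Brauer pair.

For $\alpha\in\Aut_\FF(Q)$ let $G_\alpha$ be the set of elements of $N_G(Q,e_Q)$ inducing $\alpha$; it is a coset of $C_G(Q)$. For $\Lambda\leq\Aut_\FF(Q)$ let $G_\Lambda$ be the group $\bigcup_{\alpha\in\Lambda}G_\alpha$. Let $V_A(Q,\alpha)$ be the space of functions $\varphi:G_\alpha\to\C$ that are invariant under conjugation by $C_G(Q)$ and satisfy $\varphi(ge_Q)=\varphi(g)$. Give it the inner product
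\[
(\varphi,\varphi')=\frac1{|C_G(Q)|}\sum_{g\in G_\alpha}\varphi(g)\ol{\varphi'(g)}.
\]
Let $V_A^{p'}(Q,\alpha)$ be the subspace of functions supported on $p'$-elements. Define $H_\alpha$, $H_\Lambda$, $V_B$ and $V_B^{p'}$ likewise. An $\FF$-isomorphism transports these spaces unitarily, by conjugation.

Extended by zero, an element of $V_A(Q,\alpha)$ is a class function of $G_{\gp\alpha}$. Choose an extension $\tilde\psi$ to $G_{\gp\alpha}$ of each $\alpha$-stable $\psi\in\Irr(C_G(Q),e_Q)$. By Clifford theory the restrictions of the $\tilde\psi$ to $G_\alpha$ form an orthonormal basis of $V_A(Q,\alpha)$. If $X$ is a virtual character of $G_{\gp\alpha}$, then
\[
\alpha^i\mapsto(X|_{G_{\alpha^i}},\tilde\psi|_{G_{\alpha^i}})
\]
is a virtual character of $\gp\alpha$, because its inner product with $\xi\in\Irr(\gp\alpha)$ is $(X,\xi\tilde\psi)$. We call it the \emph{$\tilde\psi$-coefficient} of $X$.

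\begin{lemma}\label{lem:cyc}
\begin{itemize}
\item[(a)] Let $y_1,\dots,y_m$ be algebraic integers in a cyclotomic field, at least $n$ of them nonzero, with $\sum|y_i|^2=n$. Then exactly $n$ are nonzero, and these are roots of unity.
\item[(b)] Let $y$ be a virtual character of $\gp\alpha$ and let $q$ be a prime. If $y(\alpha_{q'})$ is a root of unity, then $y(\alpha)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Average the equation over the Galois group, which commutes with complex conjugation. By the inequality of the means, each nonzero $y_i$ contributes at least $1$. Equality holds only if all its conjugates have absolute value $1$, that is, only if it is a root of unity.

(b) The values $y(\alpha)$ and $y(\alpha_{q'})$ are congruent modulo every prime above $q$.
\end{proof}

\begin{definition}
A \emph{section} of $(Q,\alpha)$ is a pair $\sigma=(\iota,u)$, with $\iota\in\Hom_\FF(Q,D)$ and $u\in N_D(\iota Q)$, such that the following holds. For $R=(\iota Q)\gp u$ there is a $p'$-element $\beta\in\Aut_\FF(R)$ with $\beta(u)=u$ and $c_u\beta\iota=\iota\alpha$. The element $\beta$ is unique, and we write $R_\sigma=R$, $\beta_\sigma=\beta$. Sections $(\iota,u)$ and $(\iota',u')$ are \emph{equivalent} if an $\FF$-isomorphism $\tau:R\to R'$ satisfies $\tau\iota=\iota'$ and $\tau(u)=u'$.
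\end{definition}

For $\varphi\in V_A(Q,\alpha)$ define $d^\sigma\varphi$ on $G_\beta$ by $(d^\sigma\varphi)(s)=({}^\iota\varphi)(use_R)$ if $s$ is a $p'$-element, and by $0$ otherwise. We write $\inc$ for the inclusion $Q\to D$.

\begin{lemma}\label{lem:sections}
As $\sigma$ runs over representatives of the equivalence classes of sections of $(Q,\alpha)$, the maps $d^\sigma$ define a unitary map
\[
V_A(Q,\alpha)\to\bigoplus_\sigma V_A^{p'}(R_\sigma,\beta_\sigma).
\]
\end{lemma}

\begin{proof}
Put $C=C_G(Q)$ and $M=G_{\gp\alpha}$. Let $u$ be the $p$-part of an element of $G_\alpha$. Then $S_u=\{s\in C_M(u)\mid us\in G_\alpha\}$ is a coset of $C_C(u)=C_G(Q\gp u)$, and $C_M(u)$ is generated by $S_u$ and $u$. Sort the elements of $G_\alpha$ by their $p$-parts. This gives a unitary map from the space of all $C$-invariant functions on $G_\alpha$ onto a sum indexed by the $u$ up to $C$-conjugacy. The summand for $u$ consists of the $C_C(u)$-invariant functions on $S_u$ supported on $p'$-elements.

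By Brauer's second main theorem for $M$, multiplication by $e_Q$ acts on this summand as multiplication by the lift of $\operatorname{br}_{Q\gp u}(e_Q)$. This lift is the sum of the blocks $e$ of $\OO C_G(Q\gp u)$ with $(Q,e_Q)\nor(Q\gp u,e)$. If $S_u$ does not stabilize $e$, then $e$ annihilates every invariant function $\varphi'$ on $S_u$, since $\varphi'(se)=\varphi'(ese)=0$. If $S_u$ stabilizes $e$, then $e$ is central in $\OO C_M(u)$, and the $e$-component of $\varphi$ is $s\mapsto\varphi(use)$ \cite[Proposition 4.3]{M1}. So $V_A(Q,\alpha)$ is an orthogonal sum indexed by the $C$-classes of pairs $(u,e)$ with $e$ stable, and
\begin{equation}\label{eq:expand}
\varphi(us)=\sum_e\varphi(use)\qquad(s\in S_u\text{ a $p'$-element}),
\end{equation}
where $e$ runs over these stable blocks.

Given $(u,e)$, choose $x\in G$ with ${}^x(Q\gp u,e)=(R,e_R)\leq(D,e_D)$. Then $\sigma=(c_x,{}^xu)$ is a section and ${}^xS_u=G_{\beta_\sigma}$. So the summand for $(u,e)$ is identified with $V_A^{p'}(R_\sigma,\beta_\sigma)$, and the projection onto it with $d^\sigma$. Every section arises in this way, by conjugating $(u,e_R)$ back along $\iota$. Two pairs give equivalent sections exactly when they are conjugate by an element centralizing $Q$.
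\end{proof}

The \emph{kernel} of a linear map $I:V_B(Q,\alpha)\to V_A(Q,\alpha)$ is the function
\[
\kappa(g,h)=\sum_i(I\varphi_i)(g)\,\ol{\varphi_i(h)}
\]
on $G_\alpha\times H_\alpha$, where $(\varphi_i)$ is an orthonormal basis. Thus $(I\varphi)(g)=|C_H(Q)|^{-1}\sum_h\kappa(g,h)\varphi(h)$. The group $Y_Q$ is the disjoint union of the sets $G_\alpha\times H_\alpha$. Hence kernels identify the $\Aut_\FF(Q)$-equivariant systems of maps $(I_\alpha)_\alpha$ with the class functions of $Y_Q$ that belong to $e_Q\otimes f_Q^*$.

Under this identification, composition is the extended tensor product of \cite[Section 6]{BP}, adjoints are duals, and the identity is the character of the bimodule $\K C_G(Q)e_Q$. If $\kappa$ is a virtual character, then applying the maps coset by coset sends virtual characters $X$ of $H_\Lambda$ in $f_Q$ to virtual characters of $G_\Lambda$. Indeed $(IX,\xi)$ is the inner product of $\kappa$ with $\xi\times\ol X$ on $Y_Q\cap(G_\Lambda\times H_\Lambda)$.

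\section{Local systems and strong isotypies}

Assume Hypotheses \ref{hyp}. Let $\XX$ be a set of subgroups of $D$ closed under $\FF$-isomorphism and under taking overgroups in $D$.

\begin{definition}
A \emph{family} $T$ on $\XX$ consists of linear maps
\[
T_{R,\beta}:V_B^{p'}(R,\beta)\to V_A^{p'}(R,\beta)\qquad(R\in\XX,\ \beta\in\Aut_\FF(R)\text{ a $p'$-element})
\]
that commute with transport by $\FF$-isomorphisms. It is a \emph{local system} if all these maps are unitary. For $Q\in\XX$ and $\alpha\in\Aut_\FF(Q)$, Lemma \ref{lem:sections} gives a unique map $I_{Q,\alpha}:V_B(Q,\alpha)\to V_A(Q,\alpha)$ with
\begin{equation}\label{eq:assemble}
d^\sigma I_{Q,\alpha}=T_{R_\sigma,\beta_\sigma}d^\sigma\qquad\text{for all sections }\sigma.
\end{equation}
Let $\chi_Q$ be the kernel of $(I_{Q,\alpha})_\alpha$. We call $T$ \emph{integral} if for each $Q\in\XX$ the deflation
\[
\ol\chi_Q(y)=\frac1{|Z(Q)|}\sum_{z\in Z(Q)}\chi_Q((z,1)y)
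\]
is a virtual character of $Y_Q$.
\end{definition}

Let $\gamma\in T_\OO(A\otimes B^*)$ be a virtual trivial source module. For each $A\otimes B^*$-Brauer pair $(X,\epsilon)$, the lifted Brauer construction has a character $\chi^\gamma_{(X,\epsilon)}\in R_\K(N_{G\times H}(X,\epsilon)/X,\epsilon)$. These characters are compatible with conjugation, and by \cite[Theorem 6.5]{M1} they satisfy
\begin{equation}\label{eq:C2}
\chi^\gamma_{(X,\epsilon)}(y)=\sum_{\epsilon'}\chi^\gamma_{(X\gp{y_p},\epsilon')}(y_{p'}).
\end{equation}
The sum is over the blocks $\epsilon'$ stabilized by $y_{p'}$ with $(X,\epsilon)\nor(X\gp{y_p},\epsilon')$.

Call a pair \emph{diagonal of type $R$} if it is conjugate to $(\Delta R,e_R\otimes f_R^*)$. Subpairs of diagonal pairs are diagonal. Call a pair \emph{excluded} if it is diagonal of a type not in $\XX$. A pair containing a non-excluded pair is not excluded.

Let $T$ be a family on $\XX$. For $R\in\XX$ the kernels of the $T_{R,\beta}$ define a function $t_R$ on the $p'$-elements of $Y_R$. Let $t_{(X,\epsilon)}$ be the corresponding conjugate of $t_R$ if $(X,\epsilon)$ is diagonal of type $R$, and $0$ if it is not diagonal. For a non-excluded pair put
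\[
\theta_{(X,\epsilon)}(y)=\sum_{\epsilon'}t_{(X\gp{y_p},\epsilon')}(y_{p'}),
\]
summed as in \eqref{eq:C2}. Then $\theta$ agrees with $t$ on $p'$-elements, satisfies \eqref{eq:C2}, and vanishes at pairs that are not diagonal.

\begin{lemma}\label{lem:theta}
For $Q\in\XX$ we have $\chi_Q=\theta_{(\Delta Q,e_Q\otimes f_Q^*)}$, and this function is constant on the cosets of $\Delta Q$.
\end{lemma}

\begin{proof}
Let $(g,h)\in G_\alpha\times H_\alpha$ have $p$-part $(u,v)$ and $p'$-part $(s,t)$. Applying \eqref{eq:expand} in both variables gives $\chi_Q(g,h)=\sum_{e,f}\chi_Q(use,vtf^*)$. The idempotents $e\otimes f^*$ that occur are the $\epsilon'$ in the definition of $\theta$ \cite[Lemma 2.6]{M1}.

The term for $(e,f)$ is a value of the kernel of the component of $I_{Q,\alpha}$ between the sections of $(v,f)$ and $(u,e)$. By \eqref{eq:assemble} it vanishes unless these sections are equivalent. Equivalence means that there are $x\in G$ and $x'\in H$ with
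\[
{}^x(Q\gp u,e)=(R,e_R),\quad{}^{x'}(Q\gp v,f)=(R,f_R),\quad c_x|_Q=c_{x'}|_Q,\quad{}^xu={}^{x'}v.
\]
This says exactly that $(\Delta Q\gp{(u,v)},e\otimes f^*)$ is diagonal, and then the term is $t_R({}^xs,{}^{x'}t)$. The first claim follows.

For $z\in X$ the elements $y$ and $zy$ have the same image in $X\gp y/X$. So $X\gp{y_p}=X\gp{(zy)_p}$, and $y_{p'}$ and $(zy)_{p'}$ are $X$-conjugate by the Schur--Zassenhaus theorem. Hence $\theta_{(X,\epsilon)}(zy)=\theta_{(X,\epsilon)}(y)$.
\end{proof}

\begin{lemma}\label{lem:integral}
If $T$ is integral, there is $\gamma\in T_\OO(A\otimes B^*)$ with $\chi^\gamma_{(X,\epsilon)}=\theta_{(X,\epsilon)}$ for every non-excluded pair. In particular $\chi_Q$ is a virtual character for each $Q\in\XX$.
\end{lemma}

\begin{proof}
Start with $\gamma=0$ and treat the classes of non-excluded pairs in order of decreasing $|X|$. Suppose that equality holds for the classes treated before $(X,\epsilon)$. By \eqref{eq:C2}, $\delta=\theta_{(X,\epsilon)}-\chi^\gamma_{(X,\epsilon)}$ is a class function of $\ol N=N_{G\times H}(X,\epsilon)/X$ that vanishes on $p$-singular elements. So it is a $\C$-linear combination of projective indecomposable characters of $\ol N$ belonging to $\epsilon$.

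The coefficients are integers. If the pair is not diagonal, this holds because $\delta$ is a virtual character. Otherwise we may take $X=\Delta Q$. Deflation by the image of $Z(Q)\times1$, a normal $p$-subgroup of $\ol N$, maps the projective indecomposable characters bijectively onto those of the quotient. It maps $\delta$ to a virtual character, so again the coefficients are integers.

By \cite[Proposition 3.3(c)]{BP} and \cite[Lemma 6.3]{M1}, each of these projective characters is $\chi^M_{(X,\epsilon)}$ for an indecomposable trivial source $A\otimes B^*$-module $M$ with vertex $X$. Moreover $M(X',\epsilon')=0$ if $|X'|\geq|X|$ and $(X',\epsilon')$ is not conjugate to $(X,\epsilon)$. Adding a combination of such modules to $\gamma$ corrects it at $(X,\epsilon)$ without affecting the earlier classes.
\end{proof}

\begin{theorem}\label{thm:param}
Assume Hypotheses \ref{hyp}. The map $T\mapsto(\chi_Q)_{Q\leq D}$ is a bijection from the integral local systems on the set of all subgroups of $D$ to the strong isotypies between $A$ and $B$. Hence these local systems are in bijection with the $p$-permutation equivalences.
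\end{theorem}

\begin{proof}
We refer to conditions (1), (2a), (2b) and (3) of \cite[Definition 8.2]{M1}. By the remarks on kernels, (3) says that every $I_{Q,\alpha}$ is unitary.

Let $T$ be an integral local system and take $\gamma$ from Lemma \ref{lem:integral}. The $\chi_Q$ are virtual characters of $Y_Q/\Delta Q$. They satisfy (1) by equivariance, and (3) by \eqref{eq:assemble}. Now apply identity (C3) of \cite[Theorem 6.8]{M1} to $\gamma$, at $\Delta Q$ and $(u,v)\in N_{D\times D}(\Delta Q)$. It expresses the value considered in condition (2) by restricting and inducing the character of $\gamma$ at $(\Delta Q\gp{(u,v)},e_{Q\gp u}\otimes f^*_{Q\gp v})$. For $u=v$ this is (2a). That character is zero unless the pair is diagonal, which is (2b). So $(\chi_Q)$ is a strong isotypy. Its values on $p'$-elements determine $T$.

Conversely, by \cite[Theorem 8.8]{M1} a strong isotypy consists of the characters of a $p$-permutation equivalence $\gamma$ at the pairs $(\Delta Q,e_Q\otimes f_Q^*)$. Their values on $p'$-elements are the kernels of a family $T$. Since $\gamma$ vanishes at non-diagonal pairs \cite[Theorem 1.1(a)]{BP}, equation \eqref{eq:C2} gives $\chi^\gamma=\theta$. By Lemma \ref{lem:theta} the given characters are the $\chi_Q$ of $T$, so $T$ is integral. By (3) each $I_{Q,\beta}$ is unitary, and hence so is its summand $T_{Q,\beta}$ for the section $(\inc,1)$.
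\end{proof}

The sections of $(Q,1)$ are the pairs $(\iota,u)$ with $u\in C_D(\iota Q)$, and they have $\beta=1$. Let $\mu$ be an isotypy, with isometries $I_Q^\mu:V_B(Q,1)\to V_A(Q,1)$, and let $T_Q^\mu$ be the restriction of $I_Q^\mu$ to $V_B^{p'}(Q,1)$. The equivariance and compatibility axioms say that $I_Q^\mu$ is assembled from the $T_R^\mu$ by \eqref{eq:assemble}. Restriction to centralizers is the case $\alpha=1$, so we obtain the following.

\begin{corollary}\label{cor:criterion}
An isotypy $\mu$ lifts to a $p$-permutation equivalence if and only if there is an integral local system with $T_{Q,1}=T_Q^\mu$ for all $Q\leq D$.
\end{corollary}

Composites and inverses of integral local systems are integral. So composites and inverses of isotypies that lift also lift.

\begin{lemma}\label{lem:monomial}
Let $T$ be an integral local system, and let $\psi\in\Irr(C_H(Q),f_Q)$ be $\alpha$-stable with $I_{Q,1}\psi=\pm\psi^\sharp$, where $\psi^\sharp$ is irreducible. Then $I_{Q,\alpha}\tilde\psi=y(\alpha)\tilde\psi^\sharp$, where $y$ is a virtual character of $\gp\alpha$, $y(1)$ is the given sign, and $y(\alpha)$ is a root of unity.
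\end{lemma}

\begin{proof}
Applying the $I_{Q,\alpha^i}$ to $\tilde\psi$ gives a virtual character. Let $y$ be its $\tilde\psi^\sharp$-coefficient. The coordinates of the unit vector $I_{Q,\alpha}\tilde\psi$ are cyclotomic integers. By induction on the order of $\alpha$ and Lemma \ref{lem:cyc}(b), $y(\alpha)\neq0$. Now apply Lemma \ref{lem:cyc}(a) with $n=1$.
\end{proof}

\section{Extending a local system}\label{sec:extend}

In this section and the next two, $D$ is abelian. The inertial quotient $W=\Aut_\FF(D)$ is a $p'$-group, and $\FF$ is the fusion system of $L=D\rtimes W$.

Fix an integral local system $T$ on $\XX$ (possibly empty) and a subgroup $Q\notin\XX$ of maximal order. Let $\XX'$ consist of $\XX$ and the $\FF$-conjugates of $Q$. Put
\[
U=C_W(Q),\qquad N=N_W(Q),\qquad\Gamma=\Aut_\FF(Q)=N/U.
\]
For $\alpha\in\Gamma$ let $\ol V_A(\alpha)\subseteq V_A(Q,\alpha)$ consist of the functions invariant under translation by $Q$. The $\tilde\psi$ with $\psi$ trivial on $Q$ form an orthonormal basis of it. Let $V_A^0(\alpha)$ consist of the functions in $\ol V_A(\alpha)$ that vanish on $p'$-elements. We use the same notation for $B$.

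\begin{lemma}\label{lem:extend}
\begin{itemize}
\item[(a)] $T$ extends to a family on $\XX'$ whose kernel at $Q$ is a virtual character. Its maps $J_\alpha=I_{Q,\alpha}$ restrict to unitary maps $V_B^0(\alpha)\to V_A^0(\alpha)$ that depend only on $T$.
\item[(b)] Restriction to $p'$-elements identifies the orthogonal complement of $V_A^0(\alpha)$ in $\ol V_A(\alpha)$ with $V_A^{p'}(Q,\alpha)$.
\item[(c)] Let $\ol I_\alpha:\ol V_B(\alpha)\to\ol V_A(\alpha)$, for $\alpha\in\Gamma$, be a $\Gamma$-equivariant system of unitary maps. Suppose that its kernel is a virtual character and that $\ol I_\alpha=J_\alpha$ on $V_B^0(\alpha)$. Then $T$ extends to an integral local system on $\XX'$ such that $I_{Q,\alpha}$ restricts to $\ol I_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\gamma$ from Lemma \ref{lem:integral}, and extend $T$ using the values on $p'$-elements of the character of $\gamma$ at $(\Delta Q,e_Q\otimes f_Q^*)$. By \eqref{eq:C2} and Lemma \ref{lem:theta}, this character is the resulting kernel.

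The sections $(\iota,u)$ with $u\in\iota Q$ are represented by the inequivalent sections $(\inc,z)$, $z\in C_Q(\alpha)$. They account for the functions supported on elements whose $p$-part lies in $Q$. The other sections have $R_\sigma\in\XX$ and account for the functions vanishing on those elements. Both summands are stable under translation by $Q$, and the $Q$-invariant part of the second is $V^0(\alpha)$. For any family on $\XX'$ extending $T$, the map $I_{Q,\alpha}$ preserves the two summands. It commutes with translation by $Q$, by Lemma \ref{lem:theta}. On the second summand it is unitary and depends only on $T$. This proves (a).

Let $V^1(\alpha)$ be the $Q$-invariant part of the first summand, and put $d=d^{(\inc,1)}$. On $V^1(\alpha)$ all the maps $d^{(\inc,z)}$ equal $d$. So $d:V^1(\alpha)\to V^{p'}(Q,\alpha)$ is $|C_Q(\alpha)|^{-1/2}$ times an isometry. To see that it is onto, prescribe the same component at every $(\inc,z)$. The resulting function is invariant under translation by $C_Q(\alpha)$. It is invariant under $[Q,\alpha]$ because it is invariant under conjugation by $Q$. As $Q=C_Q(\alpha)[Q,\alpha]$, this proves (b).

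In (c), $\ol I_\alpha$ maps $V_B^0(\alpha)$ onto $V_A^0(\alpha)$, and hence $V_B^1(\alpha)$ onto $V_A^1(\alpha)$. Define the unitary map $T_{Q,\alpha}=d\,\ol I_\alpha d^{-1}$ and transport it to the conjugates of $Q$. Then $I_{Q,\alpha}$ agrees with $\ol I_\alpha$ on $V_B^0(\alpha)$ and on $V_B^1(\alpha)$. So $\ol\chi_Q$ is the kernel of $(\ol I_\alpha)_\alpha$.
\end{proof}

\section{Lifting isotypies}

We begin with three facts about groups with cyclic Sylow subgroups. Recall that such a group $M$ is a semidirect product $M'\rtimes C$ of cyclic groups of coprime orders, where $M'$ is its derived subgroup.

\begin{lemma}\label{lem:Z}
Let $M$ be a group with cyclic Sylow subgroups.
\begin{itemize}
\item[(a)] Let $U\nor M$ with $M/U=\gp\alpha$ cyclic. There is $w\in M$ mapping to $\alpha$ such that every subgroup $M_0$ with $M_0U=M$ contains a $U$-conjugate of $w$.
\item[(b)] Let $\Sigma\subseteq M$ contain $1$ and be closed under conjugation and taking powers. Let $\delta:\Sigma\to\C^\times$ be constant on conjugacy classes and multiplicative on each cyclic subgroup contained in $\Sigma$. Then $\delta$ extends to a linear character of $M$.
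\item[(c)] If $M$ is admissible, $U\nor M$ and $w\in M\setminus U$, then every $w$-stable $\theta\in\Irr(U)$ is linear.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\pi$ be the set of primes dividing $[M:U]$, and suppose $M_0U=M$. For $q\in\pi$, no proper subgroup of a cyclic Sylow $q$-subgroup of $M$ maps onto the Sylow $q$-subgroup of $M/U$. So $M_0$ contains a Sylow $q$-subgroup of $M$, and hence a Hall $\pi$-subgroup. The Hall $\pi$-subgroups of $M$ map onto $M/U$, so they are conjugate under $U$. Choose $w$ in one of them.

(b) For each prime $q$ choose a $q$-element $x\in\Sigma$ of maximal order, and a Sylow $q$-subgroup $S$ containing $x$. Every $q$-element of $\Sigma$ is conjugate to a power of $x$. If $N_M(S)$ centralizes $S$, then $M$ has a normal $q$-complement. In that case some linear character $\delta_q$ of $q$-power order has $\delta_q(x)=\delta(x)$. Otherwise $x$ is conjugate to $x^k$ for some $k\not\equiv1\pmod q$. Then $\delta(x)=1$, and we take $\delta_q=1$. The product of the $\delta_q$ extends $\delta$.

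(c) Replacing $w$ by a power and $M$ by $U\gp w$, we may assume that $[M:U]=q$ is prime. Write $M=M'\rtimes C$ and extend $\theta$ to $\tilde\theta\in\Irr(M)$. Let $\nu$ be a linear constituent of $\tilde\theta|_{M'}$, with stabilizer $M_\nu\nor M$. As $M_\nu/M'$ is cyclic, $\tilde\theta$ is induced from a linear character of $M_\nu$. As $\theta$ is irreducible, $M_\nu U=M$. By the proof of (a), $M_\nu$ contains the Sylow $q$-subgroup $S\neq1$ of $C$.

Suppose $M_\nu\neq M$. Then some $q'$-element $c\in C$ moves $\nu|_R$ for a Sylow subgroup $R$ of $M'$. A nontrivial coprime automorphism of the cyclic group $R$ fixes no nontrivial character, so $S$ centralizes $R$. Thus $M$ contains $R\gp c\times S$ with $R\gp c$ non-abelian, a contradiction.
\end{proof}

Keep the notation of Section \ref{sec:extend}, and now take $H=L$ and $B=\OO L$. Then $C_L(Q)=DU$ has a single block. Write $U_\lambda$ for the stabilizer in $U$ of $\lambda\in\Irr(D/Q)$. The irreducible characters of $DU/Q$ are
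\[
\psi_{\lambda,\theta}=\Ind_{DU_\lambda}^{DU}(\lambda\theta),\qquad\lambda\in\Irr(D/Q),\ \theta\in\Irr(U_\lambda),
\]
where $(\lambda,\theta)$ is taken up to $U$-conjugacy and $\lambda$ is extended trivially on the complement. We identify $\psi_{1,\eta}$ with $\eta\in\Irr(U)$. Let $\II$ be the set of characters in $\Irr(C_G(Q),e_Q)$ that are trivial on $Q$.

\begin{proposition}\label{prop:twist}
Suppose that $W$ is admissible. Let $\Phi:\Z\Irr(DU/Q)\to\Z\II$ be a $\Gamma$-equivariant bijective isometry whose linear extension agrees with $J_1$ on $V_B^0(1)$. Then $T$ extends to an integral local system on $\XX'$ such that $I_{Q,1}$ restricts to $\Phi$.
\end{proposition}

\begin{proof}
Write $\Phi\psi=\varepsilon_\psi\psi^\sharp$ with $\varepsilon_\psi=\pm1$ and $\psi^\sharp\in\II$. The common stabilizer $\Gamma_\psi$ of $\psi$ and $\psi^\sharp$ has cyclic Sylow subgroups. So these characters have extensions $\tilde\psi$ to $H_{\Gamma_\psi}$ and $\tilde\psi^\sharp$ to $G_{\Gamma_\psi}$ \cite[11.22, 11.31]{Is}. Choose them compatibly with conjugation by $\Gamma$. We will find linear characters $\delta_\psi$ of $\Gamma_\psi$, also compatible with conjugation, such that
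\begin{equation}\label{eq:goal}
\varepsilon_\psi(J_\alpha\varphi,\tilde\psi^\sharp)=\delta_\psi(\alpha)\,(\varphi,\tilde\psi)\qquad(\alpha\in\Gamma_\psi,\ \varphi\in V_B^0(\alpha)).
\end{equation}
Then the maps $\ol I_\alpha:\tilde\psi\mapsto\varepsilon_\psi\delta_\psi(\alpha)\tilde\psi^\sharp$ are unitary, equivariant, and agree with $J_\alpha$ on $V_B^0(\alpha)$. Their kernel is the sum, over representatives $\psi$ of the $\Gamma$-orbits, of the virtual characters induced to $Y_Q$ from $\varepsilon_\psi\delta_\psi(\tilde\psi^\sharp\times\ol{\tilde\psi})$. So Lemma \ref{lem:extend}(c) will finish the proof. For $\alpha=1$, equation \eqref{eq:goal} is the hypothesis.

\emph{Step 1: a spanning set.} Let $1\neq\alpha\in\Gamma$, and let $N_\alpha\leq N$ be the preimage of $\gp\alpha$. Let $1\neq\lambda\in\Irr(D/Q)$ have stabilizer $M$ in $N_\alpha$ with $MU=N_\alpha$, and let $\vartheta$ be a linear character of $M$. We call
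\[
X=\Ind_{DM}^{DN_\alpha}\bigl((\lambda-1)\vartheta\bigr)
\]
a \emph{generator at $\alpha$}. It is constant on cosets of $Q$ and vanishes on $p'$-elements. By the Mackey formula, its restriction to $DN_{\alpha'}$ is a generator at $\alpha'$ for each nontrivial power $\alpha'$ of $\alpha$. Its restriction to $DU$ is $\psi_{\lambda,\theta}-\Ind_{U_\lambda}^U\theta$, where $\theta=\vartheta|_{U_\lambda}$.

For $\alpha$-stable $\psi$ let $x_\psi$ be the $\tilde\psi$-coefficient of $X$, and let $S(X)$ be the set of those $\psi$ with $x_\psi\neq0$. The character $\Ind(\lambda\vartheta)$ extends $\psi_{\lambda,\theta}$, so the coefficient for $\psi_{\lambda,\theta}$ is a linear character. An $\alpha$-stable $\eta\in\Irr(U)$ is linear, by Lemma \ref{lem:Z}(c). By Frobenius reciprocity, $x_\eta=0$ unless $\eta|_{U_\lambda}=\theta$. In that case $-x_\eta$ is a linear character, with
\begin{equation}\label{eq:x}
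x_\eta(\alpha)=-\vartheta(w)/\tilde\eta(w)\qquad\text{for any $w\in M$ mapping to $\alpha$.}
\end{equation}
All other coefficients vanish.

Every $\alpha$-stable $\psi_{\lambda,\theta}$ with $\lambda\neq1$ occurs in a generator. Indeed, the stabilizer $M$ of $\lambda$ satisfies $MU=N_\alpha$, and $\theta$ is $M$-stable. So $\theta$ is linear by Lemma \ref{lem:Z}(c), and it extends to $M$. Given $\varphi\in V_B^0(\alpha)$, we can therefore subtract generators until only the $\tilde\eta$ remain. The remainder is constant on the cosets of $D$ and vanishes on $p'$-elements, so it is zero. Hence the restrictions to $H_\alpha$ of the generators span $V_B^0(\alpha)$.

\emph{Step 2: absolute values.} Let $JX$ be the virtual character of $G_{\gp\alpha}$ obtained by applying the maps $J_{\alpha^i}$ to $X$. Let $y_\psi$ be $\varepsilon_\psi$ times its $\tilde\psi^\sharp$-coefficient. The hypothesis on $\Phi$ gives $y_\psi(1)=x_\psi(1)$.

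We claim that $y_\psi(\alpha)$ is a root of unity for $\psi\in S(X)$, and is zero for the other $\alpha$-stable $\psi$. Use induction on the order of $\alpha$, and let $q$ be a prime dividing it. Let $\psi\in S(X)$. Then $y_\psi(\alpha_{q'})$ is a root of unity: it is $\pm1$ if $\alpha_{q'}=1$, and otherwise we apply induction to the restriction of $X$. So $y_\psi(\alpha)\neq0$ by Lemma \ref{lem:cyc}(b). Since $J_\alpha$ is an isometry on $V_B^0(\alpha)$,
\[
\sum_\psi|y_\psi(\alpha)|^2=\sum_\psi|x_\psi(\alpha)|^2=|S(X)|,
\]
and Lemma \ref{lem:cyc}(a) proves the claim.

Now apply the claim to all powers of $\alpha$. For $\psi\in S(X)$ the virtual character $y_\psi$ has norm $1$. So $y_\psi/x_\psi$ is a linear character of $\gp\alpha$.

\emph{Step 3: independence of $X$.} Let $X$ and $X'$ be generators at $\alpha$, defined by $(\lambda,\vartheta)$ and $(\lambda',\vartheta')$. We show that $y_\psi(\alpha)/x_\psi(\alpha)=y'_\psi(\alpha)/x'_\psi(\alpha)$ for $\psi\in S=S(X)\cap S(X')$.

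If $\psi_{\lambda,\theta}=\psi_{\lambda',\theta'}$, then $X'$ is $X$ times a linear character of $\gp\alpha$, and this is clear. Otherwise $S\subseteq\Irr(U)$. Conjugating the defining data by $U$ does not change a generator. So by Lemma \ref{lem:Z}(a) we may assume that one element $w$ mapping to $\alpha$ fixes both $\lambda$ and $\lambda'$. By \eqref{eq:x}, $x_\eta(\alpha)\ol{x'_\eta(\alpha)}$ is the same root of unity $\zeta=\vartheta(w)\ol{\vartheta'(w)}$ for all $\eta\in S$. As $J_\alpha$ preserves inner products, Step 2 gives
\[
\sum_{\eta\in S}y_\eta(\alpha)\ol{y'_\eta(\alpha)}=|S|\,\zeta.
\]
Every term has absolute value $1$, so every term equals $\zeta$. This is the required equality.

\emph{Step 4: gluing.} Let $\Sigma_\psi$ consist of $1$ and those $\alpha\in\Gamma_\psi$ for which $\psi\in S(X)$ for some generator $X$ at $\alpha$. Put $\delta_\psi(1)=1$ and $\delta_\psi(\alpha)=y_\psi(\alpha)/x_\psi(\alpha)$. By Steps 2 and 3 and the equivariance of $J$, these data satisfy the hypotheses of Lemma \ref{lem:Z}(b). So $\delta_\psi$ extends to a linear character of $\Gamma_\psi$. Choose the extension for one $\psi$ in each orbit, and conjugate.

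Equation \eqref{eq:goal} holds for each generator $X$. This is the definition of $\delta_\psi$ if $\psi\in S(X)$, and otherwise both sides vanish. By Step 1 it holds on all of $V_B^0(\alpha)$.
\end{proof}

Suppose that $W$ has cyclic Sylow subgroups, so that $H^2(W,F^\times)=0$. A block with normal defect group $D$ and inertial quotient $W$ then has $\OO L$ as a source algebra \cite[Theorem 6.14.1]{Li}. The resulting Morita equivalence is a $p$-permutation equivalence with $\OO L$, relative to the identity of $D$.

\begin{theorem}\label{thm:lift}
Assume Hypotheses \ref{hyp}, with $D$ abelian and $W$ admissible. Suppose that $B$ has a normal defect group or, more generally, is isotypic to its Brauer correspondent. Then every isotypy between $A$ and $B$ is the restriction of a strong isotypy, and so lifts to a $p$-permutation equivalence.
\end{theorem}

\begin{proof}
First let $B=\OO L$, and let $\mu$ be an isotypy. Suppose that $T$ is an integral local system on $\XX$ with $T_{R,1}=T_R^\mu$ for $R\in\XX$. Let $Q\notin\XX$ have maximal order. The map $I_Q^\mu$ is assembled by \eqref{eq:assemble}. So it commutes with translation by $Q$, and it agrees with $J_1$ on $V_B^0(1)$. Its restriction $\Phi$ to the characters trivial on $Q$ therefore satisfies the hypothesis of Proposition \ref{prop:twist}. We obtain an extension of $T$ to $\XX'$, and it has $T_{Q,1}=T_Q^\mu$ by Lemma \ref{lem:extend}(b). Starting from $\XX=\emptyset$ we reach the set of all subgroups, and Corollary \ref{cor:criterion} applies.

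In general there is an isotypy $\nu$ between $B$ and $\OO L$, by the paragraph before the theorem. Both $\nu$ and $\mu\nu$ lift, and hence so does $\mu$.
\end{proof}

\section{Cyclic inertial quotients and the weight conjecture}

For a block with abelian defect group and cyclic inertial quotient $W$, Alperin's weight conjecture says that there are exactly $|W|$ irreducible Brauer characters. The blocks $\OO C_G(Q)e_Q$ and $\OO N_G(Q,e_Q)e_Q$ have defect group $D$, and their inertial quotients are $C_W(Q)$ and $N_W(Q)$.

We need two standard facts. First, if a Brauer element $(u,e)$ of a block is major, meaning that $e$ has the same defect as the block, then $d^{u,e}\chi\neq0$ for every irreducible character $\chi$ of the block \cite{Bra}. When $D$ is abelian every Brauer element is major.

Second, let an abelian $p'$-group act on an abelian $p$-group $P$ that is indecomposable under the action. Then every nontrivial element of $P$ has the kernel of the action as its stabilizer. This follows from the invariant decompositions $P=C_P(x)\times[P,x]$.

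\begin{theorem}\label{thm:exist}
Let $A$ have an abelian defect group $D$ and a cyclic inertial quotient $W$. Suppose that $|W|$ has at most two prime divisors, or that $D$ has rank at most $2$. The following are equivalent.
\begin{itemize}
\item[(i)] $A$ is $p$-permutation equivalent to its Brauer correspondent.
\item[(ii)] Alperin's weight conjecture holds for $\OO C_G(Q)e_Q$ and $\OO N_G(Q,e_Q)e_Q$ for all $Q\leq D$.
\end{itemize}
\end{theorem}

\begin{proof}
A $p$-permutation equivalence induces $p$-permutation equivalences between the corresponding centralizer blocks and normalizer blocks \cite[Theorem 1.3]{BP}. So (i) implies (ii).

Assume (ii). We construct an integral local system between $A$ and $B=\OO L$ by the induction used for Theorem \ref{thm:lift}. At each stage we must find an isometry $\Phi$ as in Proposition \ref{prop:twist}. Write $J=J_1$.

\emph{Step 1: counting.} The block $\OO C_G(Q)e_Q$ has $|U|$ irreducible Brauer characters. Since $\Gamma$ is a cyclic $p'$-group, an orbit of them with stabilizer $\Gamma_0$ lies under exactly $|\Gamma_0|$ irreducible Brauer characters of $N_G(Q,e_Q)$. The total is $|N|=|U||\Gamma|$, so $\Gamma$ fixes them all. The same holds for $B$. By Lemma \ref{lem:extend}(a) and (b), $\ol V_A(1)$ and $\ol V_B(1)$ are isomorphic $\C\Gamma$-modules. Hence $\II$ and $\Irr(DU/Q)$ have the same size $k$, and each element of $\Gamma$ has the same number of fixed points on both.

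Let $\lambda_0=1,\lambda_1,\dots,\lambda_n$ represent the $U$-orbits on $\Irr(D/Q)$. Put
\[
U_i=U_{\lambda_i},\qquad Z_i=\Ind_D^{DU}\lambda_i=\sum_{\theta\in\Irr(U_i)}\psi_{\lambda_i,\theta}.
\]
Then $k=\sum_i|U_i|$, and $Z_i-Z_j\in V_B^0(1)$. If $n=0$, then $Q=D$ and $k=1$, and any $\Phi$ will do. So let $n\geq1$.

\emph{Step 2: every $\chi\in\II$ occurs in some $J(Z_i-Z_0)$.} The group $U$ acts faithfully on $D/Q$. Choose $u\in D\setminus Q$ whose image has a nontrivial component in each summand of a decomposition of $D/Q$ into indecomposable $U$-modules. Then $C_W(Q\gp u)=1$. So $V_B^{p'}(Q\gp u,1)$ has dimension $1$, and hence so has $V_A^{p'}(Q\gp u,1)$.

Let $\varphi$ be the characteristic function of the class of $u$ in $DU$. Its only nonzero component is at the section $\sigma=(\inc,u)$. Since $d^\sigma\chi\neq0$, we get $(J\varphi,\chi)=(d^\sigma J\varphi,d^\sigma\chi)\neq0$. Averaging $\varphi$ over translation by $Q$ does not change this number. The average is a class function of $DU/Q$ supported on the nontrivial elements of $D/Q$. So it is a linear combination of the $Z_i-Z_0$.

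\emph{Step 3: separating the families.} Put $E_i=Z_i-Z_{i+1}$, with indices modulo $n+1$. For $\chi\in\II$ the integer vector $((JE_i,\chi))_i$ has sum zero, and it is nonzero by Step 2. So its squared length is at least $2$. These $k$ squared lengths add up to $\sum_i(E_i,E_i)=2k$. Hence each vector has one entry $1$, one entry $-1$, and no other nonzero entry.

If $n=1$, then $U_1=1$ and $E_0$ spans $V_B^0(1)$. All $k$ coefficients of $E_0$ and of $JE_0$ are $\pm1$, so some $\Phi$ maps $E_0$ to $JE_0$. The group $\Gamma$ fixes every character of $DU/Q$, and hence every element of $\II$ by Step 1. So $\Phi$ is equivariant.

Now let $n\geq2$. For $i\neq j$ exactly $-(E_i,E_j)$ characters occur in both $JE_i$ and $JE_j$. This number is $|U_i|$ if $j=i-1$, and it is $0$ if $i$ and $j$ are not adjacent. So there are a partition of $\II$ into sets $\II_i$ of size $|U_i|$ and signs $\varepsilon_\chi$ such that
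\[
J(Z_i-Z_j)=Z_i'-Z_j',\qquad\text{where }Z_i'=\sum_{\chi\in\II_i}\varepsilon_\chi\chi.
\]
The set $\II_i$ is the common support of the $J(Z_i-Z_j)$ with $j\neq i$. Therefore $\Gamma$ permutes the $Z_i'$ as it permutes the $Z_i$.

\emph{Step 4: the individual characters.} The elements
\[
X_{i,\theta}=\psi_{\lambda_i,\theta}-\Ind_{U_i}^U\theta\qquad(i\geq1,\ \theta\in\Irr(U_i))
\]
span $V_B^0(1)$, as in Step 1 of Proposition \ref{prop:twist}. We have $(X_{i,\theta},X_{i,\theta})=(X_{i,\theta},Z_i-Z_0)$. Let $x_\chi\in\Z$ and $v_\chi\in\{0,\pm1\}$ be the coefficients of $JX_{i,\theta}$ and $Z_i'-Z_0'$. Then $\sum_\chi x_\chi(x_\chi-v_\chi)=0$. No term is negative, so $x_\chi\in\{0,v_\chi\}$ for all $\chi$. Also $(X_{i,\theta},Z_i-Z_j)=1$ for $j\notin\{0,i\}$. Therefore
\[
JX_{i,\theta}=\varepsilon_{\chi_{i,\theta}}\chi_{i,\theta}-\sum_{\chi\in S_{i,\theta}}\varepsilon_\chi\chi
\]
for a unique $\chi_{i,\theta}\in\II_i$ and a subset $S_{i,\theta}\subseteq\II_0$.

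Since $\sum_\theta X_{i,\theta}=Z_i-Z_0$, the $\chi_{i,\theta}$ exhaust $\II_i$ and the $S_{i,\theta}$ partition $\II_0$. Write $\theta_i(\chi)=\theta$ if $\chi\in S_{i,\theta}$. Comparing inner products gives, for all $i,j\geq1$,
\begin{equation}\label{eq:pairs}
|S_{i,\theta}\cap S_{j,\theta'}|=\bigl|\{\eta\in\Irr(U)\mid\eta|_{U_i}=\theta,\ \eta|_{U_j}=\theta'\}\bigr|.
\end{equation}
In particular $\theta_i(\chi)$ and $\theta_j(\chi)$ agree on $U_i\cap U_j$.

There are $a,b\geq1$ such that $U_i=(U_i\cap U_a)(U_i\cap U_b)$ for all $i\geq1$. If $|W|$ divides a power of $qr$, for primes $q$ and $r$, choose $U_a$ with the largest $q$-part and $U_b$ with the largest $r$-part. If $D$ has rank at most $2$, then $\Irr(D/Q)$ is a product of at most two indecomposable $U$-modules. Let $U_a$ and $U_b$ be their kernels; each $U_i$ lies in one of them.

By \eqref{eq:pairs} there is a bijection $\eta\mapsto\chi_\eta$ from $\Irr(U)$ to $\II_0$ with $\theta_a(\chi_\eta)=\eta|_{U_a}$ and $\theta_b(\chi_\eta)=\eta|_{U_b}$. Then $\theta_i(\chi_\eta)$ agrees with $\eta$ on $U_i\cap U_a$ and on $U_i\cap U_b$, and hence on $U_i$. Define
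\[
\Phi(\psi_{\lambda_i,\theta})=\varepsilon_{\chi_{i,\theta}}\chi_{i,\theta}\quad(i\geq1),\qquad\Phi(\eta)=\varepsilon_{\chi_\eta}\chi_\eta.
\]
Then $\Phi$ agrees with $J$ on every $X_{i,\theta}$. It is equivariant on the $\psi_{\lambda_i,\theta}$ with $i\geq1$, by Step 3 and the uniqueness of $\chi_{i,\theta}$. The group $\Gamma$ fixes $\Irr(U)$ pointwise, so by the count of fixed points in Step 1 it fixes $\II_0$ pointwise. Thus $\Phi$ is equivariant.
\end{proof}

The extra hypothesis on $W$ or $D$ was used only to pass from the pairwise counts \eqref{eq:pairs} to the bijection $\eta\mapsto\chi_\eta$.

The main theorem of the preprint \cite{OA} states that, for every block of every finite group, the number of irreducible Brauer characters equals the number of conjugacy classes of weights. Combining it with Theorems \ref{thm:exist} and \ref{thm:lift} gives the following.

\begin{corollary}\label{cor:broue}
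Granting the main theorem of \cite{OA}, every block satisfying the hypotheses of Theorem \ref{thm:exist} is $p$-permutation equivalent to its Brauer correspondent. Any two such blocks with isomorphic fusion systems are $p$-permutation equivalent, and every isotypy between them lifts.
\end{corollary}

\section{Isotypies that do not lift}\label{sec:no}

\begin{theorem}
Let $p$ be odd and let $A$ be a block with a non-abelian defect group $D$. Put $I_Q^\mu=\id$ for abelian $Q\leq D$, and $I_Q^\mu=-\id$ for non-abelian $Q$. Then $\mu$ is a self-isotypy of $A$ that does not lift.
\end{theorem}

\begin{proof}
For $v\in C_D(Q)$ the group $Q\gp v$ is abelian if and only if $Q$ is. So $\mu$ is an isotypy. Suppose that an integral local system lifts it. Let $R\leq D$ be minimal non-abelian, let $Q$ be a maximal subgroup of $R$, and take $u\in R\setminus Q$. Put $\alpha=c_u|_Q$.

Then $(\inc,u)$ is a section of $(Q,\alpha)$ with $R_\sigma=R$ and $\beta_\sigma=1$. As $T_{R,1}=-\id$ and $V_A^{p'}(R,1)\neq0$, the map $I_{Q,\alpha}$ has the eigenvalue $-1$. By Lemma \ref{lem:monomial}, each of its eigenvalues has the form $y(\alpha)$, where $y$ is a virtual character of the $p$-group $\gp\alpha$ with $y(1)=1$. Such a value is congruent to $1$ modulo a prime above $p$. This is a contradiction, since $p$ is odd.
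\end{proof}

The next isotypy is a variant of Kessar's Galois isotypy \cite{Ke}. Unlike those in \cite{M2}, it is a self-isotypy of a principal block.

\begin{theorem}\label{thm:noncyclic}
Let $W$ be a $p'$-group containing $C_n\times C_n$ with $n\geq3$. There is a faithful $\mathbb F_pW$-module $D$ such that $\OO[D\rtimes W]$ has a self-isotypy that does not lift.
\end{theorem}

\begin{proof}
Let $P=\gp x\times\gp y\leq W$, with $x$ and $y$ of order $n$, and put $w_1=x$, $w_2=y$, $w_3=xy$. Let
\[
D=\mathbb F_pW\oplus\bigoplus_{i=1}^3\mathbb F_p[W/\gp{w_i}],\qquad L=D\rtimes W,
\]
and let $u_i\in D$ be a basis vector with stabilizer $\gp{w_i}$.

For $Q\leq D$ define $(I_Q^\mu\varphi)(g)=\varphi(g_pg_{p'}^{-1})$ on class functions of $C_L(Q)$. On characters this is a Galois automorphism, so it permutes $\Irr(C_L(Q))$. It is a perfect isometry by the second orthogonality relation, as $C_L(Q)$ has one block. It visibly commutes with conjugation and with the generalized decomposition maps. So $\mu$ is an isotypy. Suppose that an integral local system $T$ lifts it.

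Let $Q$ be generated by the $P$-orbit of $u_1$. Then $C_W(Q)=\gp x$, and $w_2$ and $w_3$ induce the same automorphism $\alpha$ of $Q$. For $i=2,3$ the pair $\sigma_i=(\inc,u_i)$ is a section of $(Q,\alpha)$. Its automorphism $\beta_i$ is induced by $w_i$, and $C_W(Q\gp{u_i})=1$. The $p'$-elements of $Dw_i$ form one $D$-class. So $V^{p'}(Q\gp{u_i},\beta_i)$ has dimension $1$, and $T$ acts on it by a scalar $\tau_i$.

Let $\xi$ be a linear character of $P$, inflated to $DP$. The map $I_Q^\mu$ inverts $\xi|_{D\gp x}$. By Lemma \ref{lem:monomial}, $I_{Q,\alpha}\xi=\zeta\xi^{-1}$ for a root of unity $\zeta$ depending on $\xi$. Applying $d^{\sigma_i}$ gives
\[
\zeta\,\xi(w_i)^{-1}=\tau_i\,\xi(w_i)\qquad(i=2,3).
\]
Hence $\xi(x)^2=\tau_2/\tau_3$ for every $\xi$. This is impossible for $n\geq3$.
\end{proof}

\begin{corollary}\label{cor:class}
Let $W$ be a $p'$-group of odd order that is nilpotent or whose order has at most two prime divisors. The following are equivalent.
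\begin{itemize}
\item[(i)] For every block with abelian defect group and inertial quotient isomorphic to $W$, every isotypy with its Brauer correspondent lifts to a $p$-permutation equivalence.
\item[(ii)] All Sylow subgroups of $W$ are cyclic.
\end{itemize}
\end{corollary}

\begin{proof}
For an odd prime $q$, a non-cyclic $q$-group contains $C_q\times C_q$. So (i) implies (ii) by Theorem \ref{thm:noncyclic}. Assume (ii). If $W$ is nilpotent, then it is cyclic. If $W$ has a subgroup $X\times Y$ with $X$ non-abelian and $Y\neq1$, then $|X|$ has two prime divisors and is coprime to $|Y|$, so $|W|$ has at least three. Thus $W$ is admissible in both cases, and Theorem \ref{thm:lift} applies.
\end{proof}

\end{document}
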